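\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\A{{\cal A}}\def\B{{\cal B}}\def\F{{\cal F}}\def\G{{\cal G}}
\def\H{{\cal H}}\def\M{{\cal M}}\def\O{{\cal O}}\def\P{{\cal P}}
\def\T{{\cal T}}\def\V{{\cal V}}\def\X{{\cal X}}
\def\h{\mathfrak{h}}\def\ft{\mathfrak{t}}\def\hloc{\mathfrak{h}_{\rm loc}}
\def\bH{{\bf H}}\def\bM{{\bf M}}\def\e{{\bf e}}
\def\aloc{\A_{\rm loc}}\def\Rd{{\bf R}^{1+s}}\def\eps{\varepsilon}
\def\la{\langle}\def\ra{\rangle}
\def\Re{{\rm Re}\,}\def\Im{{\rm Im}\,}
\def\Halmos{\quad\hfill$\Box$}
\title{Localization Determines the Vacuum\\ up to Coherent States of Free Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\frenchspacing
\maketitle

\begin{abstract}
By a factorization of vacuum overlaps along sequences of wedges, we
determine all unitaries that preserve the localization of every
observable in a local net with the Bisognano-Wichmann property, in at
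least 1+2 dimensions. Each is the product of a phase, an internal
symmetry, and a coherent shift of the largest generalized free field
contained in the theory. The coherent vectors of this field are the
only vectors whose modular groups act as boosts. In a theory without a
free subfield, the net alone therefore determines the vacuum and the
energy-momentum operators.
\end{abstract}

\section{Introduction}

Local quantum physics describes a theory by a net $\O\mapsto\A(\O)$
that records where each observable can be measured, and its guiding
principle is that this record contains all the physics \cite{Haa92}.
Kuckert \cite{Kuc00} showed that in at least 1+2 dimensions every
nontrivial local observable has a smallest convex localization region,
the intersection of the closed wedges in which it can be measured. He
then used these regions to prove uniqueness theorems for the Unruh
effect \cite{Kuc01}.

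In practice a net comes with two further data, a vacuum vector and a
representation of the spacetime symmetries. This paper asks whether
localization determines them. Closely related is the question which
unitaries leave all localization regions unchanged.

With the vacuum prescribed, the split property makes the Poincar\'e
representation unique \cite{BGL93}. Weiner \cite{Wei11} proved, from
the split and Bisognano-Wichmann properties, that two theories with
unitarily equivalent time-zero nets are equivalent. The unitary he
obtains is in general not the given one. As he points out, this cannot
be avoided, since the Weyl operators of a free field preserve every
local algebra and move the vacuum. In 1+1 dimensions there are
nonabelian examples as well, provided by loop groups \cite{PS86}.

We show that in higher dimensions the Weyl operators are the only
examples. A net with the Bisognano-Wichmann property has a largest
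subnet generated by a generalized free field, which may be trivial. By
the {\em vacuum theorem}, three sets coincide: the images of the vacuum
under localization preserving unitaries, the vectors that exhibit the
Unruh effect in every wedge, and the coherent vectors of this subnet.
So localization determines the vacuum if and only if the theory
contains no free field, and then it determines the dynamics too. The
unitaries are subject to no regularity condition, and we assume no mass
gap, split property, pointlike fields or scattering theory.

Section \ref{prelim} states the assumptions and collects some tools.
In Section \ref{fact} we prove the {\em factorization theorem}: when a
wedge is moved off to infinity, the overlap of two candidate vacua
splits into a left and a right factor. Since the cut can be placed
anywhere, the overlaps are those of coherent vectors. Section
\ref{free} constructs the corresponding field inside the given net, and
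Section \ref{vac} contains the vacuum theorem and its consequences.
Related work and the limits of the result are discussed in the
Conclusion. A lemma on cocycles is proved in the Appendix.

\section{Preliminaries}\label{prelim}

\subsection{Notation and assumptions}

Let $s\geq2$, and let $\A$ be an isotonous and local net of unital
C$^*$-algebras in a separable Hilbert space $\H$, indexed by the
bounded open regions of $\Rd$. The union of these algebras is $\aloc$.
Scalar products are linear in the second entry,
$x\cdot p=x_0p_0-x_1p_1-\dots-x_sp_s$, and $\P$ is the proper
orthochronous Poincar\'e group. The {\em wedges} are the images of
$W_1=\{x:x_1>|x_0|\}$ under $\P$. For a wedge $W$ we write $W'$ for the
opposite wedge, $j_W$ for the reflection in the edge, and
$\Lambda_W(t)$ for the boosts preserving $W$. These are normalized by
$\Lambda_{W_1}(t)\ell=e^t\ell$, where $\ell:=e_0+e_1$. The von Neumann
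algebra generated by all $\A(\O)$, $\O\subset W$, is $\M(W)$.

We assume throughout:
\begin{quote}
{\bf (A) Covariance.} $\A$ is covariant under a strongly continuous
unitary representation $U$ of $\P$.

{\bf (B) Spectrum condition.} The translations are
$U(x)=e^{ix\cdot P}$, and $P$ has spectrum in $\overline V_+$.

{\bf (C) Vacuum.} Up to a phase there is exactly one translation
invariant unit vector $\Omega$. It is $U$-invariant and cyclic for
$\aloc$.
\end{quote}
Then $\Omega$ is cyclic for the algebra of every region containing an
open cone (see \cite{Kuc00}, Sect. 2.1). So $(\M(W),\Omega)$ has a
modular operator $\Delta_W$ and a modular conjugation $J_W$. The last
assumption is:
\begin{quote}
{\bf (D) Bisognano-Wichmann property.} For all wedges $W,\tilde W$,
$$\Delta_W^{it}=U(\Lambda_W(-2\pi t)),\qquad
J_W\M(\tilde W)J_W=\M(j_W\tilde W).$$
\end{quote}
It holds for nets generated by finite-component Wightman fields
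\cite{BW}; for a derivation of the second relation from the first, see
\cite{GL95}. It implies $\M(W')=\M(W)'$. We write
$\omega=\la\Omega,\cdot\,\Omega\ra$.

Our object is the group
$$\G:=\{V\mbox{ unitary}:\ V\M(W)V^*=\M(W)\mbox{ for all wedges }W\},$$
with the strong topology, and its orbit $\V:=\G\Omega$. Every unitary
that preserves all $\A(\O)$ lies in $\G$. If $V\in\G$, then
$J_WVJ_W$ and $V^g:=U(g)VU(g)^*$, $g\in\P$, lie in $\G$. The elements
of $\G$ that fix $\Omega$ are called {\em internal symmetries}. They
commute with all $J_W$ and $\Delta_W^{it}$, and hence with $U$.

If $\Psi$ is cyclic and separating for $\M(W)$, its modular operator is
denoted by $\Delta_{\Psi,W}$. We need three facts from modular theory
(see \cite{Tak03} for the first two).
\begin{quote}
{\bf (M1)} By Connes' cocycle theorem,
$\Delta_{\Psi,W}^{it}\Delta_W^{-it}=v_tv_t'$ with unitaries
$v_t\in\M(W)$ and $v_t'\in\M(W)'$, and $v_t\to1$ strongly as $t\to0$.

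{\bf (M2)} By Takesaki's theorem, a von Neumann subalgebra that is
invariant under the modular group is the range of a state preserving
conditional expectation. If the vector is cyclic for the subalgebra,
the two algebras coincide.

{\bf (M3)} If $\Psi_n\to\Omega$, then
$\Delta^{it}_{\Psi_n,W}\to\Delta^{it}_W$ strongly.
\end{quote}
For (M3), note that $\M(W)_{\rm sa}\Psi_n$ has the real-orthogonal
complement $i\overline{\M(W)'_{\rm sa}\Psi_n}$. So the real-orthogonal
projections $E_n$ onto its closure converge strongly, and
$2(1+\Delta_{\Psi_n,W})^{-1}=E_n-iE_ni$ by \cite{RvD77}.

By a {\em particle representation} we mean a strongly continuous
unitary representation of $\P$ that satisfies the spectrum condition
and has no nonzero translation invariant vector. Masses, spins and
multiplicities are arbitrary. An example is the restriction of $U$ to
$\Omega^\perp$.

The symmetric Fock space $\Gamma(\h)$ is spanned by the exponential
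vectors $\e(\xi)$, with $\la\e(\xi),\e(\zeta)\ra=e^{\la\xi,\zeta\ra}$.
Second quantized operators and Weyl operators are defined by
$$\Gamma(T)\e(\xi)=\e(T\xi),\qquad
D(\zeta)\e(\xi)=e^{-\|\zeta\|^2/2-\la\zeta,\xi\ra}\e(\xi+\zeta),$$
so that $D(\zeta)D(\xi)=e^{-i\Im\la\zeta,\xi\ra}D(\zeta+\xi)$. Let
$H\subset\h$ be a standard subspace, i.e., a closed real subspace with
$H\cap iH=0$ and $H+iH$ dense. Put $R(H):=D(H)''$. It is known
\cite{Ara63,EO73} that $D(\zeta)\in R(H)$ only if $\zeta\in H$, and
that the modular group of $R(H)$ is the second quantization of that of
$H$. The one-particle components of the vectors $iA\e(0)$,
$A=A^*\in R(H)$, form a dense subset of $H$.

\subsubsection{Definition}
\begin{quote}
A {\bf free subnet} is an isotonous and $U$-covariant family of von
Neumann algebras $\B(W)\subset\M(W)$, together with a particle
representation $u$ in a space $\h$ and an identification of
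$\Gamma(\h)$ with a closed subspace $\F\subset\H$, such that:

(i) $\Omega=\e(0)$ and $U|_\F=\Gamma(u)$;

(ii) each $\B(W)$ leaves $\F$ invariant, and $\B(W)|_\F=R(H(W))$ for a
standard subspace $H(W)\subset\h$.

Its {\bf coherent vectors} are the vectors $\lambda D(\zeta)\Omega$
with $|\lambda|=1$ and $\zeta\in\h$. It is {\bf trivial} if $\h=0$.
\end{quote}
By (D), the modular group of $H(W)$ is $u(\Lambda_W(-2\pi t))$.
Locality then shows that $H(W')$ is the symplectic complement of
$H(W)$.

\subsection{Limits of boosts and analytic functions}

Let $\rho(t)$ be the null rotation that fixes $\ell,e_3,\dots,e_s$ and
maps $e_2$ to $e_2+t\ell$. Let $\X$ be the set of one-parameter
subgroups of $\P$ that consist of spacelike translations or are
conjugate to $\rho$. Each $\gamma\in\X$ is a limit of boosts: there are
wedges $W^{(n)}$ and numbers $\eps_n\downarrow0$ with
\begin{equation}\label{limit}
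\Lambda_{W^{(n)}}(\eps_nt)\to\gamma(t)\qquad\mbox{for all }t.
\end{equation}
Indeed, take $\eps_n=1/n$. The wedges $\rho(-n)W_1$ give $\rho$. For
$|v|<1$, the wedges $W_1+n(e_0+ve_1)$ give the spacelike translations
$\gamma_v$ with generator $P_1-vP_0$. All other cases follow by
conjugation and rescaling. In a given representation, $\Pi_\gamma$
denotes the spectral projection of the generator of $\gamma$ for
$(0,\infty)$.

\subsubsection{Lemma}\label{spec}
\begin{quote}{\it
Let $u$ be a particle representation.

(i) The momentum spectral projection of every affine hyperplane is
zero.

(ii) No boost group and no $\gamma\in\X$ has an eigenvector.

(iii) The projections $\Pi_\gamma$, $\gamma\in\X$, generate
$u(\P)''$.}
\end{quote}
{\bf Proof.} (i) Let $S=\{p:a\cdot p=c\}$, with spectral projection
$E(S)$. The Lorentz group acts irreducibly on $\Rd$, so for $p\neq0$
the analytic function $\Lambda\mapsto a\cdot\Lambda p$ is not constant.
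By Fubini's theorem, each vector $\xi$ satisfies $E(S)u(\Lambda)\xi=0$
for almost all $\Lambda$. By continuity this holds for $\Lambda=1$.

(ii) An eigenvector $\xi$ of $\Lambda_{W_1}$ satisfies
$\la\xi,u(r\ell)\xi\ra=\la\xi,u(e^{-t}r\ell)\xi\ra$ for all $t$. So it
is fixed by all $u(r\ell)$, contradicting (i). Translations are covered
by (i). Write $u(\rho(t))=e^{itN}$, $Q=e_2\cdot P$ and
$P_\ell=\ell\cdot P$. Then $P_\ell$ is positive and injective, it
commutes with $N$ and $Q$, and
$$e^{irQ}Ne^{-irQ}=N-rP_\ell,\qquad e^{itN}Qe^{-itN}=Q+tP_\ell.$$
If $N\xi=\lambda\xi$, then for $r\neq0$ the vectors $\xi$ and
$e^{irQ}\xi$ lie in orthogonal spectral subspaces of $(N,P_\ell)$.
Letting $r\to0$ gives $\xi=0$.

(iii) Let ${\cal R}$ be the generated von Neumann algebra. The
operators $N-rP_\ell$ and $Q-rP_\ell$ generate groups in $\X$. Hence
${\cal R}$ contains the spectral projections of $Y:=N/P_\ell$ and
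$Z:=Q/P_\ell$. Decomposing along $P_\ell$, one finds
$$e^{itY}e^{irZ}e^{-itY}e^{-irZ}=e^{itr/P_\ell}.$$
So $P_\ell$ is affiliated with ${\cal R}$, and then so are $N$ and $Q$.
Finally, $u(\P)$ normalizes ${\cal R}$, and the groups in $\X$ generate
$\P$.\Halmos

\bigskip\noindent
In the next two lemmas, $P$ is any positive injective selfadjoint
operator in a Hilbert space $\h$.

\subsubsection{Lemma}\label{unique}
\begin{quote}{\it
Let $S\subset\h$ be total, and let $F$ be a holomorphic function on
$\h$. Suppose that for all $\xi_1,\dots,\xi_n\in S$, with repetitions
allowed,
$$F\Big(\sum_j(e^{it_jP}-e^{it_j'P})\xi_j\Big)=0$$
for all sufficiently small $t_j,t_j'>0$. Then $F=0$.}
\end{quote}
{\bf Proof.} By analyticity the identity holds for all $t_j,t_j'$ in
the upper half plane. Repeat each $\xi_j$ $m$ times, put $t_j'=i$ and
$t_j=i+\lambda_j/m$ with $\lambda_j\in{\bf C}$, and let $m\to\infty$.
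It follows that $F$ vanishes on the dense set of vectors
$\sum_ji\lambda_jPe^{-P}\xi_j$.\Halmos

\subsubsection{Lemma}\label{weyl}
\begin{quote}{\it
Let $\ft\subset\h$ be a total additive subgroup invariant under all
$e^{itP}$. Let $Y$ be a bounded operator in $\Gamma(\h)$ with
$\la\e(0),Y\e(0)\ra\neq0$, and suppose that $D(\eta)^*YD(\eta)$ is a
multiple of $Y$ for every $\eta\in\ft$. Then $Y$ is a multiple of a
Weyl operator. In particular, $D(\ft)$ is irreducible.}
\end{quote}
{\bf Proof.} Put
$\sigma(\alpha,\beta):=e^{-\la\alpha,\beta\ra}\la\e(\alpha),Y\e(\beta)\ra$,
and normalize $\sigma(0,0)=1$. The hypothesis says that
$\sigma(\alpha+\eta,\beta+\eta)=\chi(\eta)\sigma(\alpha,\beta)$ for
$\eta\in\ft$, with a phase $\chi(\eta)$. For small $\eta\in\ft$ this
gives
$$\frac{\sigma(\alpha,\beta+\eta)}{\sigma(0,\eta)}
=\frac{\sigma(\alpha-\eta,\beta)}{\sigma(-\eta,0)}.$$
Replace $\eta$ by $e^{itP}\eta$. The left side extends to a bounded
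holomorphic function in the upper half plane, and the right side to one
in the lower half plane. By Liouville's theorem both are constant.
Letting $t\to i\infty$, we obtain
$$\sigma(\alpha,\beta+\eta)=\sigma(\alpha,\beta)\,\sigma(0,\eta).$$
By Lemma \ref{unique} this holds for all $\eta\in\h$. The same argument
applies to $Y^*$, so
$\sigma(\alpha,\beta)=e^{\la\alpha,\zeta\ra-\la\zeta',\beta\ra}$ for
some $\zeta,\zeta'\in\h$. Since $|\sigma(\beta,\beta)|\leq\|Y\|$, we
have $\zeta=\zeta'$, and $Y$ is a multiple of $D(\zeta)$. If a
projection commutes with $D(\ft)$, the result applies to it or to its
complement, so it is $0$ or $1$.\Halmos

\section{Results}\label{results}

Until the end of Section \ref{fact} we study the part of $\V$ close to
$\Omega$. The angle $\arccos|\la\Psi,\Phi\ra|$ between unit vectors
satisfies the triangle inequality. Let $\V_r$ be the set of vectors in
$\V$ whose angle with $\Omega$ is less than $r$, and put
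$\G_r:=\{V\in\G:V\Omega\in\V_r\}$. Then $\G_r^*=\G_r$ and
$\G_r\V_{r'}\subset\V_{r+r'}$, and $\V_r$ is invariant under $U$ and
all $J_W$.

\subsection{The factorization theorem}\label{fact}

For $\Psi\in\V_{\pi/6}$ put $\hat\Psi:=\Psi/\la\Omega,\Psi\ra$. The
vector $\hat\Psi-\Omega$ is orthogonal to $\Omega$, and its squared
norm is less than $1/3$. So the principal branch of the logarithm
defines a kernel
$$k(\Psi,\Phi):=\log\la\hat\Psi,\hat\Phi\ra,\qquad\Psi,\Phi\in\V_{\pi/6}.$$

Fix $\gamma\in\X$, and write $U(\gamma(t))=e^{itX}$. Let $\nu$ be the
spectral measure of $X$ between $\hat\Psi-\Omega$ and
$\hat\Phi-\Omega$. Then
\begin{equation}\label{mu}
k(\Psi,e^{itX}\Phi)=\int e^{it\lambda}\,d\mu(\lambda),\qquad
\mu:=\sum_{n\geq1}\frac{(-1)^{n-1}}{n}\,\nu^{*n}.
\end{equation}
The measure $\mu$ has total variation at most $\log\frac32$, and it has
no atoms by Lemma \ref{spec} (ii). Define
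$k_\gamma(\Psi,\Phi):=\mu((0,\infty))$.

Choose wedges $W^{(n)}$ as in (\ref{limit}), and let $\bH\supset\H$ be
the ultrapower of $\H$ along a fixed free ultrafilter. Let $\bM$ be the
von Neumann algebra in $\bH$ generated by the bounded sequences $(A_n)$
with $A_n\in\M(W^{(n)})$. We use the theorem that for algebras in
standard form the commutant of such an ultraproduct is the ultraproduct
of the commutants (\cite{Ray02}, Thm. 1.8; \cite{AH14}, Sect. 3). Thus
$\bM'$ is generated by the bounded sequences with entries in
$\M(W^{(n)})'$.

For $\Psi\in\H$, let $p_\Psi\in\bM$ and $p'_\Psi\in\bM'$ be the
projections onto $\overline{\bM'\Psi}$ and $\overline{\bM\Psi}$. Put
$p:=p_\Omega$ and $p':=p'_\Omega$. The vector $\Omega$ is separating
for $p\bM p$ and for $p'\bM'p'$. Each $V\in\G$ acts in $\bH$ and
normalizes $\bM$, so
\begin{equation}\label{cov}
Vp_\Psi V^*=p_{V\Psi},\qquad Vp'_\Psi V^*=p'_{V\Psi}.
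\end{equation}

\subsubsection{Lemma}\label{support}
\begin{quote}{\it
The projection $p'$ annihilates the spectral subspace $\{X<0\}$ of
$\H$, and $p$ annihilates $\{X>0\}$. For $\Psi\in\V$ and $\Phi\in\H$
one has $p_\Psi p'_\Psi\Phi=\la\Psi,\Phi\ra\Psi$.}
\end{quote}
{\bf Proof.} Write $\Delta_{W^{(n)}}=e^{-2\pi K_n}$. By (D) and
(\ref{limit}), $f(\eps_nK_n)\to f(X)$ strongly for every bounded
continuous $f$. Let $0\leq f\leq1$ be supported in $(-\infty,-a]$ with
$a>0$. For $A_n\in\M(W^{(n)})$,
$$\|f(\eps_nK_n)A_n\Omega\|\leq e^{-\pi a/\eps_n}\|e^{-\pi K_n}A_n\Omega\|
=e^{-\pi a/\eps_n}\|A_n^*\Omega\|.$$
So $f(X)\H$ is orthogonal to $\bM\Omega$, which is the first claim.
The second follows by passing to the commutants. Since
$\ker X={\bf C}\Omega$, we obtain $pp'\Phi=\la\Omega,\Phi\ra\Omega$.
Now use (\ref{cov}).\Halmos

\subsubsection{Theorem (factorization theorem)}\label{factor}
\begin{quote}{\it
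There are operators $b_\Psi\in\bM p$ and $b'_\Psi\in\bM'p'$,
$\Psi\in\V_{\pi/6}$, such that
\begin{gather}
\hat\Psi=b_\Psi b'_\Psi\Omega,\qquad p'\hat\Psi=b_\Psi\Omega,\qquad
p\hat\Psi=b'_\Psi\Omega,\label{f1}\\
b_\Psi^*b_\Phi=e^{k_\gamma(\Psi,\Phi)}p,\qquad
b_\Psi b_\Psi^*=e^{k_\gamma(\Psi,\Psi)}p_\Psi.\label{f2}
\end{gather}}
\end{quote}
{\bf Proof.} Put $a:=pp_\Psi p$, $a':=p'p'_\Psi p'$ and
$c:=|\la\Omega,\Psi\ra|^2>3/4$. Lemma \ref{support} gives
$aa'\Omega=c\,\Omega$. Let $f\in p\bM p$ be the spectral projection of
$a$ for $[0,c']$, where $c'<c$. Then
$c\|f\Omega\|=\|a'af\Omega\|\leq c'\|f\Omega\|$, so $f=0$. Hence
$a\geq cp$, and likewise $a'\geq cp'$. Taking inverses in $p\bM p$ and
$p'\bM'p'$, define
$$b_\Psi:=p_\Psi pa^{-1},\qquad b'_\Psi:=p'_\Psi p'a'^{-1}.$$
Then $pb_\Psi=p$ and $p'b'_\Psi=p'$, and
$b_\Psi b'_\Psi\Omega=c^{-1}p_\Psi p'_\Psi\Omega=\hat\Psi$. This proves
(\ref{f1}). Moreover $(b_\Psi-p)^*(b_\Psi-p)=a^{-1}-p\leq\frac13p$.

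Now put $\Phi_t:=e^{itX}\Phi$ and
$$\alpha(t):=b_\Psi^*b_{\Phi_t}\in p\bM p,\qquad
\alpha'(t):=b_\Psi'^*b'_{\Phi_t}\in p'\bM'p'.$$
Since $\alpha(t)-p=(b_\Psi-p)^*(b_{\Phi_t}-p)$, we have
$\|\alpha(t)-p\|\leq\frac13$, and the same holds for $\alpha'$. By
Lemma \ref{support},
\begin{equation}\label{wh}
\alpha(t)\alpha'(t)\Omega=a^{-1}a'^{-1}pp'p_\Psi p'_\Psi\hat\Phi_t
=\la\hat\Psi,\hat\Phi_t\ra\,\Omega.
\end{equation}
The same lemma gives
$$\alpha(t)\Omega=b_\Psi^*p'\hat\Phi_t
=\Omega+b_\Psi^*p'e^{itX}\Pi_\gamma\hat\Phi.$$
This vector function extends holomorphically to the upper half plane,
and it tends to $\Omega$ at $i\infty$. Since $\bM'\Omega$ is dense in
$p\bH$, the function $\alpha$ is strongly continuous and its Poisson
integral is holomorphic. The Poisson integral stays within $\frac13$
of $p$. In the same way $\alpha'$ extends to the lower half plane,
where it has a bounded holomorphic inverse in $p'\bM'p'$.

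Let $k_+(t)$ and $k_-(t)$ be the parts of the integral in (\ref{mu})
over $\lambda>0$ and $\lambda<0$. Then (\ref{wh}) reads
$$e^{-k_+(t)}\alpha(t)\Omega=e^{k_-(t)}\alpha'(t)^{-1}\Omega.$$
The two sides are bounded and holomorphic in opposite half planes, so
they are constant. The value at $i\infty$ is $\Omega$. Taking $t=0$
gives the first identity in (\ref{f2}).

In particular, $b_\Psi$ is a multiple of a partial isometry. Exchanging
$\Omega$ and $\Psi$ in the first paragraph gives
$p_\Psi pp_\Psi\geq cp_\Psi$. So the range projection of $b_\Psi$ is
$p_\Psi$, and the second identity follows.\Halmos

\bigskip\noindent
Cutting at many velocities shows that the overlaps are infinitely
divisible.

\subsubsection{Corollary}\label{positive}
\begin{quote}{\it
The kernel $k$ is positive semidefinite on $\V_{\pi/6}$.}
\end{quote}
{\bf Proof.} Apply the theorem to $\gamma_v$ and the wedges
$W_1+n(e_0+ve_1)$, and label all objects by $v$. For $v<w$ we have
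$\bM_w\subset\bM_v$, so $p'_v$ commutes with $p_w$ and $b_{w,\Psi}$. By
(\ref{f1}), $p'_v\hat\Psi=b_{w,\Psi}\,p'_vp_w\hat\Psi$. Therefore
$$e^{k_v(\Psi,\Phi)}=\la p'_v\hat\Psi,p'_v\hat\Phi\ra
=e^{k_w(\Psi,\Phi)}\la p'_vp_w\hat\Psi,p'_vp_w\hat\Phi\ra.$$
So $e^{k_v-k_w}-1$ is the Gram kernel of the vectors
$p'_vp_w\hat\Psi-\Omega$.

Form the series (\ref{mu}) with the joint spectral measure of $P$. This
gives a finite measure $\tilde\mu$ on $\overline V_+$ of total mass
$k(\Psi,\Phi)$, with $k_v(\Psi,\Phi)=\tilde\mu\{p_1>vp_0\}$. By Lemma
\ref{spec} (i), $|\tilde\mu|$ vanishes on all hyperplanes. Let the
points $-1<v_0<\dots<v_m<1$ form finer and finer partitions of
$[-1,1]$. The differences $k_{v_{j-1}}-k_{v_j}$ at $(\Psi,\Phi)$ tend
to zero uniformly, and the sums of their moduli stay bounded. Hence the
positive semidefinite kernels $\sum_j(e^{k_{v_{j-1}}-k_{v_j}}-1)$
converge pointwise to $k$.\Halmos

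\bigskip\noindent
We can now write $k(\Psi,\Phi)=\la\xi_\Psi,\xi_\Phi\ra$, where the
vectors $\xi_\Psi$ span a Hilbert space and $\xi_\Omega=0$. The formula
$u(g)\xi_\Psi:=\xi_{U(g)\Psi}$ defines a continuous unitary
representation. Its spectral measures are the $\tilde\mu$, so it is a
particle representation. By (\ref{mu}),
$$k_\gamma(\Psi,\Phi)=\la\xi_\Psi,\Pi_\gamma\xi_\Phi\ra.$$
Let $\F$ be the closed span of $\V_{\pi/24}$, and let $\h$ be the
closed span of the corresponding $\xi_\Psi$. Let $\G^\circ$ be the
group generated by $\G_{\pi/24}$. It is open in $\G$, so it contains
every continuous path in $\G$ that starts at $1$.

\subsubsection{Proposition}\label{fock}
\begin{quote}{\it
The map $\hat\Psi\mapsto\e(\xi_\Psi)$ identifies $\F$ with
$\Gamma(\h)$ and $U|_\F$ with $\Gamma(u)$. Every $V\in\G^\circ$ leaves
$\F$ invariant, and
$$V|_\F=\lambda\,D(\xi_V)\Gamma(T_V)$$
with a phase $\lambda$, a vector $\xi_V\in\h$, and a unitary $T_V$ that
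commutes with $u$.}
\end{quote}
{\bf Proof.} Let $\gamma\in\X$ and $\Psi_1,\Psi_2,\Psi_3\in\V_{\pi/6}$.
Abbreviate $p_i=p_{\Psi_i}$, $\xi_i=\xi_{\Psi_i}$ and
$k_{ij}=k_\gamma(\Psi_i,\Psi_j)$. By (\ref{f2}),
$p_1p_2p_3p_1=\beta_{123}\,p_1$, where
$$\beta_{123}=\exp(k_{12}+k_{23}+k_{31}-k_{11}-k_{22}-k_{33}).$$
It follows that
$$\frac{\beta_{123}}{\beta_{121}\beta_{113}}
=\exp\la\xi_2-\xi_1,\Pi_\gamma(\xi_3-\xi_1)\ra.$$
By (\ref{cov}) these numbers are unchanged by every $V\in\G$ that keeps
the three vectors in $\V_{\pi/6}$. For $V\in\G_{\pi/12}$ put
$\xi_V:=\xi_{V\Omega}$. Then for $\Psi,\Phi\in\V_{\pi/12}$,
$$\la\xi_{V\Psi}-\xi_V,\Pi_\gamma(\xi_{V\Phi}-\xi_V)\ra
=\la\xi_\Psi,\Pi_\gamma\xi_\Phi\ra.$$
No multiple of $2\pi i$ occurs here, because $5\log\frac32<2\pi$.

Add these identities for two opposite spacelike translation groups.
This shows that $T_V\xi_\Psi:=\xi_{V\Psi}-\xi_V$ defines an isometry on
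the $u$-invariant span of the $\xi_\Psi$, $\Psi\in\V_{\pi/12}$. On
that space $T_V^*\Pi_\gamma T_V=\Pi_\gamma$, and for an isometry this
implies $\Pi_\gamma T_V=T_V\Pi_\gamma$. By Lemma \ref{spec} (iii),
$T_V$ intertwines $u$. Consequently,
$\xi_{V^g\Phi}=T_V\xi_\Phi+u(g)\xi_V$. For $V\in\G_{\pi/24}$,
$\Psi\in\V_{\pi/24}$ and $g,h\in\P$ we obtain
\begin{equation}\label{shift}
\xi_{V^g(V^h)^*\Psi}=\xi_\Psi+(u(g)-u(h))\xi_V.
\end{equation}

Let $0<r\leq\pi/24$ and $V_1,\dots,V_n\in\G_{\pi/24}$. If all
$g_j,h_j$ are close to the identity, iteration of (\ref{shift}) yields
a $\Psi\in\V_r$ with $\xi_\Psi=\sum_j(u(g_j)-u(h_j))\xi_{V_j}$. By
Lemma \ref{unique}, the vectors $\e(\xi_\Psi)$, $\Psi\in\V_r$, are
total in $\Gamma(\h)$. So the isometry
$\hat\Psi\mapsto\e(\xi_\Psi)$ is onto, and $\V_r$ is total in $\F$ for
each such $r$.

Given $V\in\G_{\pi/24}$, choose $r$ with $V\V_r\subset\V_{\pi/24}$.
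Then $V\F\subset\F$ and $T_V\h\subset\h$, and the same holds for $V^*$.
The isometries $V|_\F$ and $D(\xi_V)\Gamma(T_V)$ agree up to a phase on
each vector of $\V_r$. No two of these vectors are orthogonal, so the
phase is constant. As $V|_\F$ is unitary, so is $T_V$. Operators of the
stated form constitute a group, which completes the proof.\Halmos

\subsection{The free subnet}\label{free}

Let $\T$ be the group of all $V\in\G^\circ$ with $T_V=1$. It is
normalized by $U$. For $V\in\G^\circ$ it contains $V(V^g)^*$, with
shift vector $(1-u(g))\xi_V$. So the shift vectors of $\T$ form a total
$u$-invariant subgroup of $\h$, and Lemma \ref{weyl} applies to it. In
particular, $\T$ acts irreducibly in $\F$.

So far nothing is known about the localization of these shifts. Connes'
cocycles will be used to cut them into pieces localized in wedges. Let
$E$ be the projection onto $\F$.

\subsubsection{Theorem}\label{subnet}
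\begin{quote}{\it
The algebras $\B(W):=\{A\in\M(W):AE=EA\}$ form a free subnet with Fock
space $\F=\Gamma(\h)$.}
\end{quote}
{\bf Proof.} Isotony and covariance are clear. Fix $W$ and drop it from
the notation. The formula $j\xi_\Psi:=\xi_{J\Psi}$ defines an
antiunitary involution of $\h$, and $J|_\F=\Gamma(j)$. Write
$\Delta^{it}|_\F=\Gamma(\delta^{it})$. Then
$$H:=\{\zeta\in{\rm Dom}\,\delta^{1/2}:\ j\delta^{1/2}\zeta=-\zeta\}$$
is a standard subspace with modular operator $\delta$.

{\em Step 1.} Let $V\in\G_{\pi/24}$ and
$c:=V\Delta^{it}V^*\Delta^{-it}$. Then $c\in\T$ and
$\xi_c=(1-\delta^{it})\xi_V$. By (M1), $c=vv'$ with $v\in\M$ and
$v'\in\M'$. Take $t$ so small that $\omega(v)\neq0$.

We first note:
\begin{quote}
$(*)$\quad A unitary in a wedge algebra whose adjoint action on that
algebra preserves $\omega$ is a multiple of $1$.
\end{quote}
Indeed, such a unitary is fixed by the modular group, so it maps
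$\Omega$ to a boost invariant vector, and Lemma \ref{spec} (ii)
applies.

For $d\in\T$, the commutator $dcd^*c^*$ is a scalar on $\F$, so it
preserves $\omega$. Its adjoint action on $\M$ is that of
$dvd^*v^*\in\M$. By $(*)$, $dvd^*$ is a multiple of $v$. Lemma
\ref{weyl} gives $EvE|_\F=zD(\zeta)$ for some $z\neq0$ and
$\zeta\in\h$.

{\em Step 2.} We show that $|z|=1$. The operators $v$ and $D(\zeta)$
acquire the same phases under conjugation by $\T$. So the isometry
$I:=vD(\zeta)^*:\F\to\H$ intertwines the actions of $\T$, and $EI=z$.
Since $\Delta^{ir}$ normalizes $\T$, the operator
$I^*\Delta^{ir}I\Delta^{-ir}$ commutes with $\T|_\F$ and is a scalar.
With $\Theta:=I\Omega$, this means
$$\la I\Xi,\Delta^{ir}I\Xi\ra
=\la\Theta,\Delta^{ir}\Theta\ra\,\la\Xi,\Delta^{ir}\Xi\ra,
\qquad\Xi\in\F.$$
The spectral measure of $\log\Delta$ in $I\Xi$ is thus a convolution,
and
\begin{equation}\label{conv}
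\|\Delta^{\pm1/2}I\Xi\|=\|\Delta^{\pm1/2}\Theta\|\,\|\Delta^{\pm1/2}\Xi\|,
\end{equation}
where infinite values are allowed. Recall that $E$ commutes with
$\Delta$ and $J$, and that $z\Xi=EI\Xi$.

For $\Xi=D(\zeta)\Omega$ we have $I\Xi=v\Omega$, so
$$\|\Delta^{1/2}I\Xi\|=\|v^*\Omega\|=1,\qquad
|z|\,\|\Delta^{1/2}\Xi\|=\|Ev^*\Omega\|=|z|.$$
For $\Xi=D(\zeta)c^*\Omega$ we have $I\Xi=v'^*\Omega$, so
$$\|\Delta^{-1/2}I\Xi\|=\|v'\Omega\|=1,\qquad
|z|\,\|\Delta^{-1/2}\Xi\|=\|Ev^*c\,\Omega\|=|z|.$$
By (\ref{conv}), $\|\Delta^{\pm1/2}\Theta\|=1=\|\Theta\|$. Hence
$\|(\Delta^{1/2}-\Delta^{-1/2})\Theta\|=0$. So $\Theta$ is boost
invariant and a multiple of $\Omega$, and $|z|=\|E\Theta\|=1$.

It follows that $v$ commutes with $E$, and then so does $v'$. On $\F$
they are multiples of $D(\zeta)$ and $D(\zeta')$, where
$\zeta+\zeta'=(1-\delta^{it})\xi_V$.

{\em Step 3.} Let $\ft_W$ be the additive group of all $\eta\in\h$ with
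$D(\eta)\in\B(W)|_\F$. For such $\eta$, the one-particle component of
$J\Delta^{1/2}D(\eta)\Omega=D(-\eta)\Omega$ shows that $\eta\in H$. The
group $\ft_W$ is invariant under $\delta^{it}$, so its closed complex
span contains $j\ft_W=-\delta^{1/2}\ft_W$. Since $v$ and $Jv'J$ lie in
$\B(W)$, this span contains $\zeta$ and $\zeta'$. It therefore contains
$(1-\delta^{it})\xi_V$ for small $t$, and by invariance for all $t$. As
$\delta^{it}$ has no invariant vectors, it contains $\xi_V$. So $\ft_W$
is total in $\h$.

By isotony, $\ft_W$ is mapped into itself by the future lightlike
translations that map $W$ into itself. Lemma \ref{unique}, applied to
their generator, shows that $\Omega$ is cyclic in $\F$ for
$D(\ft_W)''$. This algebra is contained in both $\B(W)|_\F$ and $R(H)$,
and it is invariant under their modular group, which in both cases is
implemented by $\Gamma(\delta^{it})$. By (M2), all three
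coincide.\Halmos

\subsubsection{Corollary}\label{inner}
\begin{quote}{\it
Let $c\in\G^\circ$ be a product $vv'$ of unitaries $v\in\M(W)$ and
$v'\in\M(W)'$ with $\omega(v)\neq0$. Then $c\in\T$.}
\end{quote}
{\bf Proof.} For $B\in\B(W)$ we have $vB=(cBc^*)v$. Compressing with
$E$ shows that $EvE\,D(\zeta)$ and $D(T_c\zeta)EvE$ agree up to a phase
for all $\zeta\in H(W)$. Since $T_c$ commutes with $u$, the same holds
with $v$ replaced by its translate $v^y$ along the edge of $W$. These
translations have continuous spectrum in $\Omega^\perp$. By Wiener's
theorem there are $y_n$ with $v^{y_n}\Omega\to\omega(v)\Omega$ weakly,
and hence $v^{y_n}\to\omega(v)1$ weakly. So $D(T_c\zeta)$ is a multiple
of $D(\zeta)$, and $T_c=1$ on the total set $H(W)$.\Halmos

\bigskip\noindent
Conversely, the shifts of a free subnet preserve the localization of
{\em all} observables, including those outside the subnet.

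\subsubsection{Proposition}\label{converse}
\begin{quote}{\it
Let $\B$ be any free subnet, with Fock space $\Gamma(\h)$. For every
$\zeta\in\h$, the von Neumann algebra generated by $\B$ contains an
element of $\G$ that acts in $\Gamma(\h)$ as $D(\zeta)$.}
\end{quote}
{\bf Proof.} {\em Step 1.} Let $\hloc$ be the set of $\zeta\in\h$ for
which there is a bounded region $\O$ with $\zeta\in H(W)$ for all
$W\supset\O$. It is a $u$-invariant real subspace. By (M2), the
projection onto $\h$ maps $i\M(W)_{\rm sa}\Omega$ onto a dense subset
of $H(W)$. Since local observables generate $\M(W)$, the space
$\hloc\cap H(W)$ is dense in $H(W)$. Moreover $H(W)+H(W')$ is dense in
$\h$, because its symplectic complement $H(W')\cap H(W)$ consists of
boost invariant vectors.

For $\zeta\in H(W)$, let $w_W(\zeta)$ be the unique element of $\B(W)$
that restricts to $D(\zeta)$. If $\zeta\in\hloc$, it does not depend on
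the choice of $W$. Indeed, suppose that $W'\cap\tilde W'$ contains an
open cone. Then $w_W(\zeta)$ and $w_{\tilde W}(\zeta)$ agree on
$\Omega$ and commute with an algebra for which $\Omega$ is cyclic, so
they are equal. The condition holds whenever the two wedges are close
modulo translations. The wedges modulo translations form a connected
space, and every wedge has a translate $W$ with $\zeta\in H(W)$. This
proves the claim.

We obtain unitaries $w(\zeta)$, $\zeta\in\hloc$, that satisfy the Weyl
relations and $w(\zeta)^g=w(u(g)\zeta)$.

{\em Step 2.} We show that for each $x\in\Rd$ the map
$\zeta\mapsto w((u(x)-1)\zeta)$ is strongly continuous on $\hloc$. The
$x$ with this property form a group, so let $x\in V_+$. Let $\Phi\in\H$
be a unit vector with $x\cdot P$-spectrum in $[0,M]$. With
$\zeta_t:=u(tx)\zeta$, the Weyl relations give
\begin{align*}
G(t)&:=e^{-\Re\la\zeta,\zeta_t\ra}\la\Phi,w(\zeta_t-\zeta)\Phi\ra\\
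&\phantom{:}=e^{-\la\zeta,\zeta_t\ra}\la\Phi,w(\zeta)^*w(\zeta_t)\Phi\ra
=e^{-\la\zeta_t,\zeta\ra}\la\Phi,w(\zeta_t)w(\zeta)^*\Phi\ra.
\end{align*}
The last two expressions continue to the upper and the lower half
plane, respectively. So $G$ is entire, and
$|G(t)|\leq e^{\|\zeta\|^2+M|\Im t|}$.

Let $\zeta^{(n)}\to0$ in $\hloc$, and let $N$ be a positive integer.
In the ultrapower $\bH$, the sequences
$$Z_l:=\Big(w\big((u(\tfrac{l+1}{N}x)-u(\tfrac lNx))\zeta^{(n)}\big)\Big)_n,
\qquad0\leq l<N,$$
define commuting unitaries, whose product is
$Z:=(w((u(x)-1)\zeta^{(n)}))_n$. Form $G$ with
$\zeta=m\,u(\frac lNx)\zeta^{(n)}$, $m\in{\bf Z}$, and take the limit
in $n$ along the ultrafilter. The limit function is entire, is bounded
by $e^{M|\Im t|}$, and equals $1$ at $t=0$. By Bernstein's inequality
its second derivative is bounded by $M^2$ on the real axis. Its real
part is maximal at $0$, so it is at least $1-M^2t^2/2$. For $t=1/N$
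this says that
$$\|(Z_l^m-1)\Phi\|\leq M/N\qquad\mbox{for all }m.$$
Let $Q_l$ be the projection onto the fixed vectors of $Z_l$. The mean
ergodic theorem gives $\|(1-Q_l)\Phi\|\leq M/N$. The $Q_l$ commute, so
$\|(1-\prod_lQ_l)\Phi\|^2\leq M^2/N$. Hence
$\|(Z-1)\Phi\|\leq2M/\sqrt N$ for all $N$, and $Z\Phi=\Phi$. The
ultrafilter was arbitrary and such $\Phi$ are total, which proves the
claim.

{\em Step 3.} Fix $W$, and let $\mathfrak n$ be the set of
$\zeta\in\hloc$ for which $w(\zeta)$ normalizes $\M(W)$. It contains
the dense subspace $(\hloc\cap H(W))+(\hloc\cap H(W'))$. If $y\neq0$ is
parallel to the edge of $W$, then $u(y)-1$ maps this subspace into
itself. By Step 2, $(u(y)-1)\hloc\subset\mathfrak n$. This space is
dense by Lemma \ref{spec} (i), and $u(e_0)-1$ maps it into itself. By
Step 2 again, $\h_0:=(u(e_0)-1)\hloc\subset\mathfrak n$. The space
$\h_0$ is dense and does not depend on $W$. So $w(\h_0)\subset\G$.

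{\em Step 4.} Let $g=\Lambda_W(-2\pi t)$ and $\zeta\in\h_0$. Then
$w((1-u(g))\zeta)$ lies in $\G$, and it equals
$\Delta^{it}_{w(\zeta)\Omega,W}\Delta_W^{-it}$ up to a phase that tends
to $1$ as $\zeta\to0$. By (M3) it tends strongly to $1$ as $\zeta\to0$.
So if $\zeta_n\in\h_0$ converges to $\kappa\in\h$, the unitaries
$w((1-u(g))\zeta_n)$ and their adjoints converge strongly. The limit
lies in $\G$ and acts in $\Gamma(\h)$ as $D((1-u(g))\kappa)$. By the
lemma in the Appendix, every vector of $\h$ is a sum of two vectors of
the form $(1-u(g))\kappa$.\Halmos

\subsection{The vacuum theorem}\label{vac}

Call a unit vector $\Psi\in\H$ {\em modular covariant} if it is cyclic
and separating for all wedge algebras and
$$\Delta^{it}_{\Psi,W}\,\M(\tilde W)\,\Delta^{-it}_{\Psi,W}
=\M(\Lambda_W(-2\pi t)\tilde W)$$
for all $W$, $\tilde W$ and $t$. This expresses the Unruh effect for
$\Psi$ in terms of the net alone \cite{GL95}.

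\subsubsection{Theorem (vacuum theorem)}\label{main}
\begin{quote}{\it
Let $s\geq2$, and assume (A) through (D). Then $\A$ has a largest free
subnet $\B$. For a unit vector $\Psi\in\H$ the following are
equivalent:

(i) $\Psi=V\Omega$ for some $V\in\G$;

(ii) $\Psi$ is modular covariant;

(iii) $\Psi$ is a coherent vector of $\B$.

Every $V\in\G$ is a product $\lambda V_0Z$. Here $\lambda$ is a phase,
$Z$ is an internal symmetry, and $V_0\in\G$ lies in the von Neumann
algebra generated by $\B$ and acts in its Fock space as a Weyl
operator.}
\end{quote}
{\bf Proof.} Let $\B$ be the subnet of Theorem \ref{subnet}.
Proposition \ref{converse} shows that (iii) implies (i). Since
$\Delta_{V\Omega,W}=V\Delta_WV^*$, (i) implies (ii).

Assume (ii). Then $t\mapsto\Delta^{it}_{\Psi,W}\Delta_W^{-it}$ is a
continuous path in $\G$, and hence in $\G^\circ$. By (M1) and Corollary
\ref{inner} it lies in $\T$ for small $t$. Let ${\cal D}$ be the group
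generated by all $\Delta^{it}_{\Psi,W}$. Since $U$ normalizes $\T$,
each element of ${\cal D}$ has the form $c\,U(g)$ with $c\in\T$. Every
$g\in\P$ occurs, because the boosts generate $\P$.

An element of ${\cal D}\cap\T$ fixes $\Psi$ and normalizes all wedge
algebras, so it commutes with all $\Delta^{it}_{\Psi,W}$. Its shift
vector is therefore boost invariant, and hence zero. It follows that
$\eta(g):=\xi_c$, for $c\,U(g)\in{\cal D}$, is well defined, and
$$\eta(gh)=\eta(g)+u(g)\eta(h).$$
The boost generators span the Lie algebra of $\P$, so products of
finitely many fixed boost groups give coordinates near the identity.
Hence $\eta$ is continuous. By the lemma in the Appendix,
$\eta(g)=(u(g)-1)\kappa$ for some $\kappa\in\h$. Then
$D(-\kappa)\Omega$ is an eigenvector of ${\cal D}$.

Choose $V\in\G$ with $V\Omega=D(-\kappa)\Omega$, and put
$\Phi:=V^*\Psi$. Then $\Omega$ is an eigenvector of
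$\Delta^{it}_{\Phi,W}$. So $\Delta^{it}_{\Phi,W}\Delta_W^{-it}=v_tv_t'$
preserves $\omega$, and by $(*)$ both factors are scalars. Thus $\Phi$
is an eigenvector of the boosts $\Delta_W^{it}$. By Lemma \ref{spec}
(ii) it is a multiple of $\Omega$, which proves (iii).

Let $\B_1$ be any free subnet. By Proposition \ref{converse} its
coherent vectors lie in $\V$, and we have just seen that
$\V\subset\F$. So $B\Omega\in\F$ for all $B\in\B_1(W)$. The conditional
expectation onto $\B(W)$ then fixes $B$, and $\B_1(W)\subset\B(W)$.

Finally, given $V\in\G$, write $V\Omega=\lambda D(\zeta)\Omega$ and
take $V_0$ from Proposition \ref{converse}. Then
$\bar\lambda V_0^*V$ fixes $\Omega$.\Halmos

\bigskip\noindent
To express this in terms of the localization regions
$L(A)=\bigcap\{\overline W:A\in\M(W)\}$, suppose that $\A$ is Haag dual
and has the Reeh-Schlieder and wedge additivity properties of
\cite{Kuc00}. By Sect. 3.2 of that paper, $L(A)\subset W$ then implies
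$A\in\M(W)$. So $\G$ consists precisely of the unitaries that normalize
$\aloc$ and satisfy $L(VAV^*)=L(A)$ for all $A\in\aloc$. The next
corollaries do not need these additional assumptions.

\subsubsection{Corollary}\label{dynamics}
\begin{quote}{\it
The vacuum is the only modular covariant vector, up to a phase, if and
only if $\A$ has no nontrivial free subnet. In this case, let $U'$ be
any strongly continuous unitary representation of the translations that
satisfies the spectrum condition and
$U'(x)\M(W)U'(x)^*=\M(W+x)$. Then $U'(x)=e^{iq\cdot x}U(x)$ for a
constant vector $q$.}
\end{quote}
{\bf Proof.} The first statement is contained in the theorem. Since
$U'(x)U(-x)\in\G$, we have $U'(x)\Omega=e^{iq\cdot x}\Omega$ for some
$q$. So $U'(x)=e^{iq\cdot x}Z(x)U(x)$ with internal symmetries $Z(x)$.
These commute with $U$, and hence form a representation
$e^{ix\cdot Q}$.

Let $n$ be future lightlike. Conjugating $n\cdot(q+Q+P)\geq0$ with
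boosts rescales $n\cdot P$ and fixes $Q$. Therefore
$n\cdot Q\geq-n\cdot q$. Since $J_WQJ_W=-Q$, the operator $n\cdot Q$ is
bounded. So $Z(tn)$ induces a norm continuous automorphism group of
$\M(W)$, which is inner by the Kadison-Sakai theorem. By $(*)$ it is
trivial, and $Z(tn)=1$. The vectors $n$ span $\Rd$.\Halmos

\subsubsection{Corollary}\label{equiv}
\begin{quote}{\it
Let $(\tilde\A,\tilde U,\tilde\Omega)$ also satisfy (A) through (D),
and let $Y$ be a unitary with $Y\M(W)Y^*=\tilde\M(W)$ for all $W$. Then
there is a $V\in\G$ such that $YV$ maps $\Omega$ to $\tilde\Omega$ and
intertwines $U$ with $\tilde U$. If $\A$ has no nontrivial free subnet,
$V$ can be taken to be a phase.}
\end{quote}
{\bf Proof.} The vector $Y^*\tilde\Omega$ is modular covariant, so it
equals $V\Omega$ for some $V\in\G$. It is a multiple of $\Omega$ if
$\B$ is trivial. The unitary $YV$ intertwines the modular groups, which
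generate the two representations.\Halmos

\subsubsection{Corollary}\label{local}
\begin{quote}{\it
Every element of $\G$ that is localized in a wedge $W$ is a multiple of
a Weyl operator $w_W(\zeta)\in\B(W)$. In particular, any two such
elements of $\M(W)$ commute up to a phase.}
\end{quote}
{\bf Proof.} Let $V\in\G\cap\M(W)$ and $V\Omega=\lambda D(\zeta)\Omega$.
This vector induces the vacuum state on $\B(W')$. So $\zeta$ is
symplectically orthogonal to $H(W')$, i.e., $\zeta\in H(W)$. Since
$\Omega$ is separating, $V=\lambda w_W(\zeta)$.\Halmos

\bigskip\noindent
Both cases of Corollary \ref{dynamics} occur. Note first that the
exponential vectors of a free subnet $\B_1$ are exponential vectors of
$\B$. The resulting map $\h_1\to\h$ is continuous and preserves
$e^{\la\cdot,\cdot\ra}$, so it is a linear isometry. It is onto if the
two Fock spaces coincide. For the free scalar field, $\V$ is therefore
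the set of its usual coherent vectors. Only the multiples of $\Omega$
among these are even. So the even subnet of the free field has no
nontrivial free subnet, and its vacuum and dynamics are unique.

The assumption $s\geq2$ cannot be dropped. In a nonabelian current
algebra in 1+1 dimensions, the compactly supported loops are
represented by local unitaries that preserve all local algebras. They
violate Corollary \ref{local}.

\section{Conclusion}

In at least 1+2 dimensions, the wedge algebras of a theory with the
Bisognano-Wichmann property determine its vacuum up to the coherent
states of its largest free subnet. Without a free subnet they determine
the vacuum and the Hamiltonian, and the theory has no localized
symmetries. Conversely, a single unitary that preserves localization
and moves the vacuum ray forces the theory to contain a generalized
free field.

The last statement belongs with the theorems of Jost-Schroer type. The
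algebraic version due to Mund \cite{Mun12} starts from massive
particles and from wedge-localized operators that create them and are
well behaved under translations. Here the one-particle space is itself
constructed, and its mass spectrum may be continuous or reach zero. The
passage from factorizing vectors to a Fock space in Section \ref{fact}
follows the idea of Araki and Woods \cite{AW66}, who assume a
continuous tensor product structure. In our setting the factorization
has to be derived, and this is done by Theorem \ref{factor}.

Buchholz and Summers \cite{BS93} proposed to characterize vacuum states
by the geometric action of modular objects; see also \cite{BDFS00}.
Theorem \ref{main} lists the vectors of a vacuum sector that the
modular group version of this principle selects. It complements the
results of \cite{Kuc01}, where the vacuum is fixed and the possible
geometric actions are determined. Uniqueness questions for modular
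flows that are local on a null surface are studied in \cite{SS26}.
Compared with \cite{Wei11}, Corollary \ref{equiv} needs no split
property and describes the correcting unitary, but it uses all wedges
and not only a time-zero net.

Three questions are left open. We have not shown that the largest free
subnet splits off as a tensor factor. We have treated only
automorphisms that are unitarily implemented in the vacuum sector.
Finally, we do not know whether Assumption (D) is needed for the
description of $\G$.

\appendix
\section*{Appendix}
The following lemma was used in Proposition \ref{converse} and Theorem
\ref{main}. Let $g_1$ and $g_2$ be boosts along the first and second
axis, with a rapidity $\theta$ such that $\tanh(\theta/2)>1/\sqrt2$.

\subsection*{Lemma}
\begin{quote}{\it
Let $u$ be a particle representation in $\h$, and let $\eta:\P\to\h$ be
continuous with $\eta(gh)=\eta(g)+u(g)\eta(h)$. Then
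$\eta(g)=(u(g)-1)\kappa$ for a unique $\kappa\in\h$, and
$\|\kappa\|\leq4\max_i\|\eta(g_i)\|$. Moreover,
$$\h=(1-u(g_1^{-1}))\h+(1-u(g_2^{-1}))\h.$$}
\end{quote}
{\bf Proof.} Let $E(\cdot)$ be the momentum spectral measure, and put
$E_\eps:=E\{p_0>\eps\}$. The operator $A:=\int_0^1(u(te_0)-1)\,dt$ is
invertible on $E_\eps\h$. Define
$$\kappa_\eps:=A^{-1}E_\eps\int_0^1\eta(te_0)\,dt,$$
so that $\kappa_\eps=E_\eps\kappa_{\eps'}$ for $\eps'\leq\eps$. For
translations $x,y$ one has $(u(x)-1)\eta(y)=(u(y)-1)\eta(x)$, and hence
$E_\eps\eta(x)=(u(x)-1)\kappa_\eps$. For a Lorentz transformation $g$,
the cocycle identity gives
$$(u(x)-1)\eta(g)=u(g)\eta(g^{-1}x)-\eta(x).$$
There are no translation invariant vectors, so
\begin{equation}\label{trunc}
E_\eps\eta(g)=E_\eps(u(g)-1)\kappa_{\eps'}
\qquad\mbox{for all sufficiently small }\eps'.
\end{equation}

Put $C(g):=\{p\in\overline V_+\setminus\{0\}:(gp)_0\leq p_0\}$. The
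four sets $C(g_i^{\pm1})$ are given by
$\mp p_i\geq p_0\tanh(\theta/2)$, so they are disjoint. Let
$N:=\|\kappa_\eps\|$. For one $g\in\{g_1,g_2\}$, the numbers
$a:=\|E(C(g^{-1}))\kappa_\eps\|^2$ and $b:=\|E(C(g))\kappa_\eps\|^2$
satisfy $a+b\leq N^2/2$. The set
$S:=\{p\in\overline V_+:p_0>\eps\}\setminus C(g^{-1})$ satisfies
$g^{-1}S\subset C(g)\cap\{p_0>\eps\}$. Applying $E(S)$ to
(\ref{trunc}), we obtain
$$\|\eta(g)\|\geq\sqrt{N^2-a}-\sqrt b\geq N/4.$$
So the $\kappa_\eps$ are bounded and converge to a vector $\kappa$ with
the stated properties. It is unique because there are no invariant
vectors.

In particular, the map
$\kappa\mapsto((1-u(g_1))\kappa,(1-u(g_2))\kappa)$ is bounded below.
Its adjoint is therefore onto, which is the last statement.\Halmos

\end{document}
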